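\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Failure of soliton resolution with fixed profiles]{Failure of soliton resolution with fixed profiles for the strongly damped cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped cubic Klein-Gordon equation
\[
\partial_t^2u-\Delta u+2\alpha\partial_tu-\beta\Delta\partial_tu+u-u^3=0,\qquad x\in\R^3,
\]
with $\alpha>0$ and $\beta\geq0$. For every $\beta>0$ we construct a bounded global solution which is not asymptotic to any sum of translates of fixed stationary states. It splits into a chiral stationary state and its mirror image. They separate like $\log t$ and turn about their common axis through an angle of order $\log t$. For $\beta=0$ the same construction gives a convergent angle.
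\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns real solutions of
\begin{equation}\label{DKG}\tag{DKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu-\beta\Delta\partial_tu+u-u^3=0,\qquad (t,x)\in[0,\infty)\times\R^3,
\end{equation}
with $\vec u=(u,\partial_tu)$ in $\mathcal H=H^1(\R^3)\times L^2(\R^3)$. Here $\alpha>0$ is a friction and $\beta\geq0$ a viscosity. The equation is called strongly damped when $\beta>0$. Its linear part generates a contraction semigroup on $\mathcal H$, and $u\mapsto u^3$ is Lipschitz from bounded sets of $H^1$ to $L^2$. Hence \eqref{DKG} is locally well-posed in $\mathcal H$, and a solution exists as long as it stays bounded. We set
\begin{gather*}
S(u)=\frac12\|u\|_{H^1}^2-\frac14\|u\|_{L^4}^4,\qquad E(\vec u)=S(u)+\frac12\|\partial_tu\|_{L^2}^2,\\
b(u,v)=\int_{\R^3}\left(2\alpha uv+\beta\nabla u\cdot\nabla v\right)dx .
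\end{gather*}
Solutions satisfy
\begin{equation}\label{energy}
E(\vec u(t_2))-E(\vec u(t_1))=-\int_{t_1}^{t_2}b(\partial_tu,\partial_tu)\,dt .
\end{equation}
The stationary states do not depend on $\alpha$ or $\beta$. They are the $H^1$ solutions of
\begin{equation}\label{ell}
-\Delta\varphi+\varphi-\varphi^3=0 .
\end{equation}

\subsection{Soliton resolution with fixed profiles}
The damping removes all radiation. In this situation the soliton resolution conjecture asks whether every bounded global solution has the following property.

\begin{definition}\label{defres}
A global solution \emph{resolves with fixed profiles} if there are stationary states $\varphi_1,\dots,\varphi_K$, $K\geq0$, and centers $x_k(t)\in\R^3$ such that, as $t\to\infty$,
\[
\Big\|u(t)-\sum_{k=1}^K\varphi_k(\cdot-x_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\qquad |x_j(t)-x_k(t)|\to\infty\quad(j\neq k).
\]
\end{definition}

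For $\beta=0$, this was proved for radial solutions by Burq, Raugel and Schlag \cite{BRS}, and in dimension one by C\^ote, Martel and Yuan \cite{CMY}. Without symmetry in higher dimensions, Feireisl \cite{F} and Li and Zhao \cite{LZ} obtained such a decomposition along subsequences of times, with profiles that may depend on the subsequence. The remaining question is whether one list of profiles serves for all times.

On a bounded domain, dissipation and analyticity of the nonlinearity force convergence to a single equilibrium \cite{Si,HJ}. One might therefore expect a positive answer for the cubic nonlinearity. We show that the answer is negative for every $\beta>0$.

\subsection{Main result}
Let $R_\theta$ be the rotation of angle $\theta$ about the $x_3$-axis, and let $\Omega=x_1\partial_2-x_2\partial_1$. For a function $f$ on $\R^3$ and $z,\theta\in\R$, we write
\[
f_{z,\theta}(x)=f(R_{-\theta}x-ze_3),\qquad [f]_{z,\theta}(x)=f_{z,\theta}(x_1,x_2,x_3)-f_{z,\theta}(x_1,x_2,-x_3).
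\]
We also define
\[
I(f)=\int_{\R^3}f^2\,\partial_3f\,\Omega f\,dx .
\]

\begin{theorem}\label{main}
There is a stationary state $\varphi$ with $I(\varphi)\neq0$ for which the following holds. For all $\alpha>0$ and $\beta\geq0$, there exist a global solution $\vec u$ of \eqref{DKG}, $C^1$ functions $z,\theta$ and a constant $z_\star$ such that, as $t\to\infty$,
\begin{gather}
\big\|u(t)-[\varphi]_{z(t),\theta(t)}\big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\label{main1}\\
z(t)=\frac12\log t-\frac12\log\log t+z_\star+o(1),\label{main2}\\
\theta(t)=\kappa z(t)+o(1),\qquad \kappa=-\frac{3\beta I(\varphi)}{b(\Omega\varphi,\Omega\varphi)}.\label{main3}
\end{gather}
If $\beta>0$, this solution does not resolve with fixed profiles.
\end{theorem}

\begin{remark}
The initial data are smooth and decay exponentially. Thus the rotation is not caused by a slowly decaying tail.
\end{remark}

\begin{remark}
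The theorem shows that a general resolution theorem for $\beta>0$ must allow time-dependent rotations of the profiles. It does not contradict that weaker statement. It also does not decide the case $\beta=0$, which remains open. For that case it shows that resolution with fixed profiles, if true, is destroyed by an arbitrarily small viscosity.
\end{remark}

\subsection{Difficulties and ideas for the main result}
The energy of $[\varphi]_{z,\theta}$ does not depend on $\theta$, so the two solitons exert no torque on each other. The rotation comes from the dissipation. To leading order,
\[
b(\partial_3\varphi,\Omega\varphi)\,\dot z+b(\Omega\varphi,\Omega\varphi)\,\dot\theta=0 .
\]
If the first coefficient is nonzero, the soliton turns as it advances, like a chiral body settling in a viscous fluid \cite{HB,KWK}. The mirror image pushes it over an infinite distance, so the total angle is infinite.

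The first coefficient equals $3\beta I(\varphi)$, by Lemma \ref{coupling}. The main difficulty is to find a stationary state with $I(\varphi)\neq0$. Indeed, $I(\varphi)=0$ whenever $\varphi$ is even or odd across a plane that contains the axis or is orthogonal to it. This excludes the radial states, and also the dihedral states of \cite{MPW} taken about their axis.

We place copies of $\pm Q$, where $Q$ is the ground state, along the edges of a twisted prism in equilibrium. Chains of equal signs act as cables, and chains of alternating signs act as struts. The number $I(\varphi)$ is exponentially small in the spacing, and the leading contributions of cables and struts cancel. A nonzero term survives because the two kinds of chain carry different forces, and hence have slightly different spacings.

The state $\varphi$ has many unstable directions, and we do not compute them. The dynamics is controlled by \eqref{energy} and a time-integrated estimate, in which every error is quadratic and therefore integrable.

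\subsection{Previous results}
For $\beta=0$, solutions asymptotic to sums of ground states have been studied in detail. C\^ote, Martel, Yuan and Zhao \cite{CMYZ} classified the two-solitons, and C\^ote and Du \cite{CD} constructed symmetric multi-solitons. For rigidity results with more solitons see, for example, \cite{I1,I2}. Since $Q$ is radial, rotations of the profiles play no role in these works. C\^ote and Yuan \cite{CY} studied convergence to a single excited state.

Chen, Holmer and Shen \cite{CHS1,CHS2} recently disproved resolution with fixed profiles for the energy-critical wave equation in dimensions five and three. In their examples a soliton keeps changing its shape within a conformal class. The equation \eqref{DKG} is subcritical and massive. It has no conformal symmetry and no persistent radiation, and our mechanism is different.

Stationary states made of long chains of ground states were found by Musso, Pacard and Wei \cite{MPW}. Their nondegeneracy was proved by Ao, Musso and Wei \cite{AMW}. Ao, Musso, Pacard and Wei \cite{AMPW} developed a general theory for planar networks, following work of Kapouleas on surfaces of constant mean curvature. We use their idea of realizing a balanced network by chains, and the condition $\Lambda\neq0$ in Section \ref{secprism} plays the role of their closability condition. Our network is not planar: it is a prismatic tensegrity, as in \cite{CT}. We therefore give the construction in full.

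In the dynamical part we use a half-space identity of Esteban and Lions \cite{EL}, an auxiliary functional of the type used by Haraux and Jendoubi \cite{HJ}, and a topological shooting argument as in \cite{CMM,CMYZ}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $H^1$. Orthogonality of functions refers to $H^1$. The gradient and the Hessian of $S$ in $H^1$ are
\[
\nabla S(u)=u-(1-\Delta)^{-1}u^3,\qquad S''(u)=1-K[u],\qquad K[u]v=(1-\Delta)^{-1}(3u^2v).
\]
Let $X_{12}$ be the space of $H^1$ functions invariant under $R_{\pi/6}$, and let $\hat x=x/|x|$. We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constants $c,C>0$ may change from line to line.

\section{Preliminaries}

\subsection{Basic properties of stationary states}
Every stationary state is smooth, and each of its derivatives is $O(e^{-|x|})$.

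\begin{lemma}\label{coupling}
Every stationary state satisfies
\[
\langle\partial_3\varphi,\Omega\varphi\rangle=0,\qquad b(\partial_3\varphi,\Omega\varphi)=3\beta I(\varphi).
\]
\end{lemma}
\begin{proof}
Multiplying \eqref{ell} by $x_3\Omega\varphi$, we get
\[
0=\langle\partial_3\varphi,\Omega\varphi\rangle+\int x_3\,\Omega\Big(\frac{|\nabla\varphi|^2+\varphi^2}{2}-\frac{\varphi^4}{4}\Big)dx=\langle\partial_3\varphi,\Omega\varphi\rangle .
\]
The second identity follows from the first and from $-\Delta\partial_3\varphi=(3\varphi^2-1)\partial_3\varphi$.
\end{proof}

Let $Q$ be the positive radial solution of \eqref{ell}, and let $L=-\Delta+1-3Q^2$. It is known that $Q'(r)<0$ for $r>0$ and that $\ker L=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}$; see \cite{K,W}. We set
\[
k_0(r)=\frac{e^{-r}}{r},\qquad k_1(r)=-k_0'(r)=\frac{r+1}{r^2}e^{-r},\qquad k_2(r)=\frac{r^2+3r+3}{r^3}e^{-r}.
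\]

\begin{lemma}\label{far}
Let $h(x)=h_0(|x|)Y(\hat x)$, where $Y$ is a spherical harmonic of degree $l\in\{0,2\}$, $0\leq h_0(r)\lesssim e^{-3r}$ and $h_0\not\equiv0$. There is $c_h>0$, depending only on $h_0$ and $l$, such that
\[
(h*Q)(x)=c_hk_l(|x|)Y(\hat x)+O(e^{-2|x|})\qquad(|x|\geq1).
\]
This expansion can be differentiated in $x$.
\end{lemma}
\begin{proof}
We have $(1-\Delta)(h*Q)=h*Q^3$. The right-hand side has the form $h_1(|x|)Y(\hat x)$, and it is $O(e^{-5|x|/2})$ together with its derivatives. Let $i_l>0$ be the regular modified spherical Bessel function, so that $i_0(r)=\sinh(r)/r$. The radial part of $h*Q$ is
\[
k_l(r)\int_0^ri_lh_1s^2\,ds+i_l(r)\int_r^\infty k_lh_1s^2\,ds .
\]
This gives the expansion with $c_h=\int_0^\infty i_lh_1s^2\,ds$. Interior elliptic estimates give the derivatives. The function $i_l(|x|)Y(\hat x)$ solves $\Delta v=v$, and the mean value property of this equation yields
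\[
c_h=\int_{\R^3}Q^3\,i_0(|x|)\,dx\int_0^\infty i_lh_0s^2\,ds>0 .\qedhere
\]
\end{proof}

The next lemma describes the first variation of $I$ at a ground state.

\begin{lemma}\label{variation}
Let $y\in\R^3$ and $Y_y(\hat x)=\hat x_3\,(e_3\times y)\cdot\hat x$. Then $I(Q(\cdot-y))=0$. Moreover, there is a function $\Gamma_y$ with $|\Gamma_y(x)|\lesssim|y|e^{-|x-y|}$ such that
\begin{gather}
I'(Q(\cdot-y))v=-\big\langle\Gamma_y,\,(-\Delta+1-3Q^2(\cdot-y))v\big\rangle,\label{var1}\\
\big\langle\Gamma_y,Q^3(\cdot-y-x)\big\rangle=c_2k_2(|x|)Y_y(\hat x)+O(|y|e^{-2|x|})\qquad(|x|\geq1),\label{var2}
\end{gather}
for all Schwartz functions $v$. Here $c_2>0$ is an absolute constant.
\end{lemma}
\begin{proof}
We move the origin to $y$. Then $\Omega$ becomes $\partial_p+\Omega$, where $p=e_3\times y$ and $\partial_p=p\cdot\nabla$. Since $p\perp e_3$, we have $\int Q^2\partial_3Q\,\partial_pQ=0$, and $Y_y$ is a spherical harmonic of degree two. We integrate by parts and use $\Omega Q=\Omega(Q^2\partial_3Q)=0$. The first variation becomes
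\[
-2\int\left(Q\,\partial_3Q\,\partial_pQ+Q^2\partial_3\partial_pQ\right)v\,dx=-\langle MY_y,v\rangle,
\]
where $M(r)=2QQ'^2+2Q^2(Q''-Q'/r)$.

Let $L_l$ be the radial operator induced by $L$ on harmonics of degree $l$. Since $L_1Q'=0$ and $Q'<0$, we have $L_1\geq0$. Hence $L_2=L_1+4r^{-2}$ is positive and invertible. Testing against the negative part of $f$, we see that $L_2f\geq0$ implies $f\geq0$.

The identity $L\partial_1\partial_3Q=6Q\,\partial_1Q\,\partial_3Q$ reads $L_2(Q''-Q'/r)=6QQ'^2$. Therefore $M>0$ for $r>0$, and $\gamma=L_2^{-1}M\geq0$. The function $\Gamma_y=\gamma Y_y$ satisfies \eqref{var1} and
\[
(1-\Delta)\Gamma_y=(M+3Q^2\gamma)Y_y .
\]
This equation gives the decay of $\Gamma_y$. Since $Q^3=(1-\Delta)Q$, Lemma \ref{far} with $h_0=M+3Q^2\gamma$ gives \eqref{var2}.
\end{proof}

\subsection{Reduction near a sum of stationary states}
We use the Lyapunov--Schmidt reduction twice. In one application the number $N$ of solitons is large, so we keep track of it.

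\begin{lemma}\label{linear}
Let $K_1,\dots,K_N$ be operators on a Hilbert space, each unitarily equivalent to a fixed compact operator $K_0\geq0$. Let $K$ be self-adjoint, and assume
\[
\Big\|K-\sum_iK_i\Big\|+\max_{i\neq j}\|K_iK_j\|\leq\delta .
\]
Let $T$ be the sum of the eigenspaces of the $K_i$ for the eigenvalue $1$, and $T_-$ the sum of those for eigenvalues larger than $1$. Let $\Pi^\perp$ be the orthogonal projection onto $T^\perp$. There are $c,C>0$, depending only on $K_0$, such that $\delta\leq cN^{-C}$ implies
\begin{align*}
\|\Pi^\perp(1-K)v\|&\geq c\|v\|&&\text{for }v\perp T,\\
((1-K)v,v)&\geq c\|v\|^2&&\text{for }v\perp T+T_- .
\end{align*}
\end{lemma}
\begin{proof}
Let $P_i$ be the spectral projection of $K_i$ for $[1,\infty)$. Put $A_i=K_i(1-P_i)$ and $A=\sum_iA_i$. For some $c_1>0$ we have $0\leq A_i\leq1-c_1$, and $\|A_iA_j\|\leq\delta$ for $i\neq j$. Hence $A^2\leq(1-c_1)A+N^2\delta$, so $\|A\|\leq1-c_1+N\sqrt\delta$. This proves the second inequality.

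Next, $\|K_jP_i\|\leq\delta$ and $\|P_jP_i\|\leq\delta$ for $i\neq j$. Thus the eigenvectors spanning $T+T_-$ are orthonormal up to $O(\delta)$, and they are eigenvectors of $K$ up to $O(N\delta)$. Consider the orthogonal splitting into $T$, $(T+T_-)\cap T^\perp$ and $(T+T_-)^\perp$. Up to $O(N^C\delta)$, the operator $1-K$ is block diagonal for this splitting. Its second block is uniformly negative and its third is uniformly positive. This proves the first inequality.
\end{proof}

We apply this lemma with $K_i=K[\psi_i]$ and $K=K[\sum_i\psi_i]$, where the $\psi_i$ are copies of one stationary state at mutual distances at least $D$. The kernel of $(1-\Delta)^{-1}$ is $k_0(|x|)/(4\pi)$, so Young's inequality gives $\delta\lesssim N^2e^{-D/2}$.

In the next lemma, $X$ is $H^1$ or a subspace defined by symmetries of \eqref{ell}.

\begin{lemma}\label{LS}
Let $y\mapsto U_y\in X$ be a smooth family with $O(N)$ parameters. Let $\Pi_y$ be the orthogonal projection onto $T_y=\operatorname{span}\{\partial_{y_j}U_y\}$. Assume that:
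\begin{enumerate}
\item the Gram matrix of the $\partial_{y_j}U_y$ has a bounded inverse, and $\|\partial_y^kU_y\|\lesssim N^C$ for $k\leq4$;
\item $\|\Pi_y^\perp S''(U_y)v\|\gtrsim\|v\|$ for $v\perp T_y$;
\item $\|\partial_y^k\nabla S(U_y)\|\leq\eta$ for $k\leq3$, where $\eta\leq c'N^{-C'}$ with $c'$ small and $C'$ large.
\end{enumerate}
Then there is a unique small $w_y\perp T_y$ such that $\Phi_y=U_y+w_y$ satisfies $\nabla S(\Phi_y)\in T_y$. For $k\leq3$,
\[
\|\partial_y^kw_y\|\lesssim N^C\eta,\qquad \big|\partial_y^k\big(S(\Phi_y)-S(U_y)\big)\big|\lesssim N^C\eta^2 .
\]
If $y$ is a critical point of $J(y)=S(\Phi_y)$, then $\Phi_y$ solves \eqref{ell}, and $\partial_y\Phi_y$ maps $\ker J''(y)$ isomorphically onto the kernel of $S''(\Phi_y)$ in $X$. The construction is equivariant under the symmetries of the family.
\end{lemma}
\begin{proof}
We solve $\Pi_y^\perp\nabla S(U_y+w)+\Pi_yw=0$ by contraction. The left-hand side is a cubic polynomial in $w$. Its value at $w=0$ is $O(\eta)$, and its linear part has an inverse of norm $O(N^C)$. Differentiating the equation gives the bounds on $\partial_y^kw_y$. The difference $S(\Phi_y)-S(U_y)$ is the sum of $(\nabla S(U_y),w_y)$ and of terms at least quadratic in $w_y$, which gives the second bound.

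At a critical point of $J$, the vector $\nabla S(\Phi_y)\in T_y$ is orthogonal to every $\partial_{y_j}\Phi_y$. These vectors are close to a basis of $T_y$, so $\nabla S(\Phi_y)=0$. Differentiating $\Pi_y^\perp\nabla S(\Phi_y)=0$ at this point, we get $\Pi_y^\perp S''(\Phi_y)\partial_{y_j}\Phi_y=0$. Hence the quadratic form of $S''(\Phi_y)$ is block diagonal on $\operatorname{span}\{\partial_{y_j}\Phi_y\}\oplus T_y^\perp$. The first block is $J''(y)$ and the second is invertible. Equivariance follows from uniqueness.
\end{proof}

\section{A chiral equilibrium of the soliton centers}\label{secprism}

In this section we construct a nondegenerate equilibrium for the interaction between nearest neighbors. We set
\[
\sn=\sin\frac{\pi}{12},\quad \cs=\cos\frac{\pi}{12},\quad \lambda_*=\frac{\cs}{\sn},\quad \lambda_\infty=\sqrt{\frac{\cs}{2}},\quad \Lambda=\log\frac{\lambda_*}{\lambda_\infty}-\frac98\log3 .
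\]
Since $\lambda_*/\lambda_\infty>5$ and $5^8>3^9$, we have $\Lambda>0$.

\subsection{The twisted prism}
There are three types of edges, labeled by $e=0,1,2$. An edge of type $e$ will have length $R\lambda_e$ and consist of $n_e$ links of length $r_e$.

\begin{lemma}\label{param}
Let $n$ be a large even integer, and put $n_1=n$, $n_2=3n$ and $\lambda_0=2\sn$. There are an integer $n_0$ and positive numbers $R,\lambda_1,\lambda_2,r_1,r_2$ and $r_0=\ell$ such that
\begin{gather}
R\lambda_e=n_er_e\quad(e=0,1,2),\qquad \lambda_2^2=\lambda_1^2+4\cs,\label{par1}\\
k_1(r_e)=\frac{\lambda_e}{\lambda_*}k_1(\ell)\quad(e=1,2).\label{par2}
\end{gather}
As $n\to\infty$, we have $n_0\sim\ell\sim n$, $R\sim\ell^2$, $\lambda_1\to\lambda_\infty$, $\lambda_2\to3\lambda_\infty$ and
\begin{equation}\label{par3}
r_e=\ell+\log(\lambda_*/\lambda_e)+O(\ell^{-1})\qquad(e=1,2).
\end{equation}
\end{lemma}
\begin{proof}
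For large $\ell$ and $q\in[2,4]$, put $\lambda_1=(4\cs/(q^2-1))^{1/2}$ and $\lambda_2=q\lambda_1$. Define $r_1,r_2$ by \eqref{par2}. Then \eqref{par3} holds and $\partial_qr_e=O(1)$. Hence $q\mapsto3r_2/r_1$ is a contraction. Its fixed point is continuous in $\ell$ and satisfies
\[
q=3\Big(1-\frac{\log3}{\ell}+O(\ell^{-2})\Big),\qquad \lambda_1=\lambda_\infty\Big(1+\frac{9\log3}{8\ell}+O(\ell^{-2})\Big).
\]
For this choice of $q$,
\[
\rho(\ell):=\frac{\lambda_0r_1}{\lambda_1\ell}=\rho_\infty\Big(1+\frac{\Lambda}{\ell}+O(\ell^{-2})\Big),\qquad \rho_\infty=\frac{\lambda_0}{\lambda_\infty}.
\]
Let $n_0=\lceil\rho_\infty n\rceil+1$, so that $n_0/n-\rho_\infty\in[1/n,2/n]$. Since $\Lambda>0$, the intermediate value theorem gives $\ell\sim n$ with $\rho(\ell)=n_0/n$. Then \eqref{par1} holds with $R=nr_1/\lambda_1$.
\end{proof}

Let $h=(\lambda_1^2-2+2\cs)^{1/2}$. For $j\in\mathbb Z/12\mathbb Z$, define the vertices
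\[
A_j=R_{j\pi/6}\,(R,0,Rh),\qquad B_j=R_{j\pi/6}\,(R\cs,R\sn,0).
\]
The edges of type $0$ are $A_jA_{j+1}$ and $B_jB_{j+1}$. Those of type $1$ are the cables $A_jB_j$, and those of type $2$ are the struts $A_jB_{j+5}$. By \eqref{par1}, their lengths are $R\lambda_e$.

We divide each edge of type $e$ into $n_e$ equal links. This gives a configuration $y^*=(y_i^*)$ of $N\sim\ell$ points. We call $i$ and $j$ \emph{neighbors} if they are the ends of a link. We put $\sigma_i=1$ on the edges of types $0$ and $1$, and we let the signs $\sigma_i$ alternate along the struts. This is consistent because $n_2$ is even. Thus $\sigma_i\sigma_j=\varsigma_e$ on links of type $e$, where $\varsigma_0=\varsigma_1=1$ and $\varsigma_2=-1$.

\begin{lemma}\label{sep}
For large $n$, neighbors are at distance at least $\ell$. All other pairs are at distance at least $\frac{13}{12}\ell$.
\end{lemma}
\begin{proof}
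The first claim follows from \eqref{par3}, since $\lambda_*>3\lambda_\infty$. It implies the second claim for two points on the same edge.

The unit vectors along the four edges at $A_0$ are
\[
(-\sn,\pm\cs,0),\qquad \lambda_1^{-1}(\cs-1,\sn,-h),\qquad \lambda_2^{-1}(-\cs-1,\sn,-h).
\]
Each scalar product of two of them is at most one of the numbers
\[
\frac{\sn}{\lambda_1},\qquad\frac{\sn(1+2\cs)}{\lambda_2},\qquad\frac{2\sn^2+h^2}{\lambda_1\lambda_2}.
\]
Their limits are $0.372\ldots$, $0.363\ldots$ and $0.378\ldots$, all smaller than $2/5$. The same holds at every vertex, because the prism is invariant under $R_{\pi/6}$ and under a half-turn exchanging $A_0$ and $B_0$. Two points on adjacent edges, at distances $d,d'\geq\ell$ from the common vertex, therefore have squared distance at least
\[
d^2+d'^2-\tfrac45dd'\geq\tfrac65\ell^2>\big(\tfrac{13}{12}\ell\big)^2 .
\]

It remains to consider edges without a common vertex. For $0<s<1$, the cables meet the plane $x_3=sRh$ in the vertices of a regular dodecagon of radius $R\big(1-2s(1-s)(1-\cs)\big)^{1/2}$. The struts meet it in a regular dodecagon of the smaller positive radius $R\big(1-2s(1-s)(1+\cs)\big)^{1/2}$. So such edges are disjoint, and this remains true in the limit of the rescaled prism. Their distance is therefore $\gtrsim R\sim\ell^2$.
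\end{proof}

\subsection{Balance and nondegeneracy}
From here to the end of Section \ref{secstat}, $A\prec B$ means $|A|\leq C\ell^CB$ with $C$ independent of $n$. For $y$ near $y^*$ we define
\[
V(y)=-\sum_{\text{links }\{i,j\}}\sigma_i\sigma_jk_0(|y_i-y_j|).
\]
The stress of an edge of type $e$ is $\omega_e=\varsigma_ek_1(r_e)/(R\lambda_e)$. By \eqref{par2},
\begin{equation}\label{stress}
\omega_1=\omega,\qquad\omega_2=-\omega,\qquad2\omega_0\lambda_0^2=4\cs\,\omega,\qquad\text{where }\omega=\frac{k_1(\ell)}{R\lambda_*}.
\end{equation}
We call a configuration \emph{symmetric} if $R_{\pi/6}$ permutes its points in the same way as those of $y^*$. Let $\Sigma$ be the linear space of symmetric configurations whose vertex $B_0$ lies on the line $\R(\cs,\sn,0)$. This last condition removes the vertical translations and the rotations $R_\theta$.

\begin{lemma}\label{nondeg}
For large $n$, the configuration $y^*$ is a critical point of $V|_\Sigma$. The Hessian at $y^*$ is invertible, and the norm of its inverse is $\prec e^\ell$.
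\end{lemma}
\begin{proof}
Step 1: the interior points of the edges. We describe the points on an edge by the two ends and by the deviations $\xi_m$ from the equally spaced positions, with $\xi_0=\xi_{n_e}=0$. The first variation in $\xi$ vanishes, because $\sum_m(\xi_{m+1}-\xi_m)=0$. For the same reason, the Hessian has no mixed terms between $\xi$ and the ends. The $\xi$-block is
\[
\frac{\varsigma_ek_1(r_e)}{r_e}\sum_m\Big(|\xi_{m+1}^\perp-\xi_m^\perp|^2-\tau_e|\xi_{m+1}^\parallel-\xi_m^\parallel|^2\Big),
\]
where $\parallel$ and $\perp$ refer to the direction of the edge, and
\[
\tau_e=-\frac{r_ek_1'(r_e)}{k_1(r_e)}=r_e+1+\frac1{r_e+1}.
\]
This block is a direct sum of three multiples of the discrete Dirichlet Laplacian. Its inverse is $\prec e^\ell$.

Step 2: the vertices. We take $\xi=0$ and use coordinates $(\mu,\nu,\lambda,\psi)$ near $(0,0,\lambda_1,\pi/2)$. The two polygons have radii $Re^{\mu+\nu}$ and $Re^{\mu-\nu}$. The polar angle of $B_0$ exceeds that of $A_0$ by $\psi-5\pi/12$. The height of the prism is
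\[
Re^\mu\big(\lambda^2-2+2\cos(\psi-5\pi/12)\big)^{1/2}.
\]
The Jacobian matrix of this change of coordinates and its inverse are $\prec1$. The function $V$ and the lengths of the cables and struts are even in $\nu$. For $\nu=0$, the edge lengths are
\[
d_0=Re^\mu\lambda_0,\qquad d_1=Re^\mu\lambda,\qquad d_2=Re^\mu(\lambda^2+4\cs\sin\psi)^{1/2},
\]
and these are even in $\psi-\pi/2$. So the first derivatives of $V$ in $\nu$ and $\psi$ vanish at $y^*$, as do all mixed second derivatives involving $\nu$ or $\psi$.

An edge of length $d_e$ contributes $-\varsigma_en_ek_0(d_e/n_e)$ to $V$. At $y^*$, the gradient and the Hessian of this term are
\[
\tfrac12\omega_e\nabla(d_e^2),\qquad \omega_e\Big(\tfrac12\nabla^2(d_e^2)-(\tau_e+1)\nabla d_e\otimes\nabla d_e\Big).
\]
Let $\tilde V=V/(12\omega R^2)$. By \eqref{stress} and \eqref{par1},
\[
\partial_\lambda\tilde V=\lambda_1-\lambda_1=0,\qquad \partial_\mu\tilde V=4\cs+\lambda_1^2-\lambda_2^2=0 .
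\]
Hence $y^*$ is critical. Using also \eqref{par3}, we obtain
\begin{align*}
\partial_\nu^2\tilde V&=-4\cs\,\ell+O(1),&\partial_\psi^2\tilde V&=2\cs,\\
\partial_\lambda^2\tilde V&=-\tfrac89\ell+o(\ell),&\partial_\mu\partial_\lambda\tilde V&=\lambda_1(\tau_2-\tau_1)=O(1),
\end{align*}
and
\begin{align*}
\partial_\mu^2\tilde V&=-4\cs\,\tau_0-\lambda_1^2\tau_1+\lambda_2^2\tau_2\\
&=\lambda_2^2\log\frac{\lambda_*}{\lambda_2}-\lambda_1^2\log\frac{\lambda_*}{\lambda_1}+o(1)=4\cs\,\Lambda+o(1).
\end{align*}
Since $\Lambda\neq0$, this $4\times4$ matrix has a bounded inverse. As $(\omega R^2)^{-1}\prec e^\ell$, the lemma follows.
\end{proof}

\section{A chiral stationary state}\label{secstat}

This section is devoted to the following proposition.

\begin{proposition}\label{state}
There is a stationary state $\varphi\in X_{12}$ such that:
\begin{enumerate}
\item $I(\varphi)\neq0$;
\item the kernel of $S''(\varphi)$ in $X_{12}$ has the basis $\partial_3\varphi$, $\Omega\varphi$;
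\item $\mathcal A:=\int_{\R^3}\varphi^3e^{-x_3}\,dx>0$.
\end{enumerate}
\end{proposition}

\subsection{Construction}
For $|y-y^*|<1$, let $Q_i=Q(\cdot-y_i)$ and $U_y=\sum_i\sigma_iQ_i$. By Lemma \ref{sep},
\begin{equation}\label{pair}
\|Q_iQ_j\|_{L^2\cap L^\infty}\prec e^{-\ell}\qquad(i\neq j).
\end{equation}
The same bound holds when either factor is replaced by one of its derivatives. Since $N\sim\ell$, Lemmas \ref{linear} and \ref{LS} apply in $X=H^1$, with $\eta\prec e^{-\ell}$.

Consider a product of four functions $Q_i$ in which no index occurs three times. It splits into two pairs as in \eqref{pair}, so its integral is $\prec e^{-2\ell}$. Expanding $S(U_y)$, we therefore get
\[
S(U_y)-NS(Q)+\sum_{i<j}\sigma_i\sigma_j\langle Q_i^3,Q_j\rangle\prec e^{-2\ell}.
\]
We apply Lemma \ref{far} with $h=Q^3$, and then Lemmas \ref{LS} and \ref{sep}. For an absolute constant $c_0>0$, this gives
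\[
\partial_y^k\big(J-NS(Q)-c_0V\big)\prec e^{-13\ell/12}\qquad(k\leq3).
\]
Moreover, $\partial_y^3V\prec e^{-\ell}$. By Lemma \ref{nondeg} and the contraction mapping theorem, $J|_\Sigma$ has a nondegenerate critical point $y$ with
\begin{equation}\label{close}
|y-y^*|\prec e^{-\ell/12}.
\end{equation}

The function $J$ is invariant under Euclidean motions. Hence $y$ is critical among all symmetric configurations, and the Hessian on these configurations has a kernel of dimension at most two. By equivariance, $\nabla J(y)$ is itself symmetric, so $y$ is a critical point of $J$. By Lemma \ref{LS},
\[
\varphi=\Phi_y=\sum_i\sigma_iQ_i+w\in X_{12}
\]
is a stationary state, and
\begin{equation}\label{dimker}
\dim\big(\ker S''(\varphi)\cap X_{12}\big)\leq2 .
\end{equation}

We need two more estimates. From $(1-\Delta)w=\varphi^3-\sum_i\sigma_iQ_i^3$ we get $\|w\|_{H^2}\prec e^{-\ell}$. In particular, $\varphi^2\leq1/2$ outside balls of a fixed radius around the $y_i$. Since $(-\Delta+\frac12)e^{-|x|/2}>0$, the maximum principle and interior estimates give
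\begin{equation}\label{decay}
|\varphi|+|\nabla\varphi|+|\nabla w|\prec e^{-d(x)/2},\qquad d(x)=\min_i|x-y_i| .
\end{equation}
Recall that $|y_i|\lesssim\ell^2$. Using \eqref{decay} in the region $|x|\geq\ell^3$, we conclude that
\begin{equation}\label{west}
\|w\|_{L^\infty}+\|w\|+\|\Omega w\|_{L^2}\prec e^{-\ell}.
\end{equation}

\subsection{Proof of Proposition \ref{state}}

\begin{proof}[Proof of (1)]
Put $v_i=\sigma_i\varphi-Q_i=\sum_{j\neq i}\sigma_i\sigma_jQ_j+\sigma_iw$. We expand the quartic expression $I(\varphi)$. The terms with four factors $Q_i$ vanish by Lemma \ref{variation}. The terms with exactly three factors $Q_i$ add up to $I'(Q_i)v_i$. All other terms are $\prec e^{-2\ell}$, by \eqref{pair} and \eqref{west}. Since
\[
(-\Delta+1-3Q_i^2)v_i=3Q_iv_i^2+v_i^3,
\]
the identity \eqref{var1} yields
\[
I(\varphi)+\sum_i\big\langle\Gamma_{y_i},3Q_iv_i^2+v_i^3\big\rangle\prec e^{-2\ell}.
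\]
The bound \eqref{pair} also holds with $\Gamma_{y_i}$ in place of $Q_i$. Splitting into pairs once more, we see that only the terms $\sigma_i\sigma_j\langle\Gamma_{y_i},Q_j^3\rangle$ remain, up to an error $\prec e^{-2\ell}$. By \eqref{var2}, Lemma \ref{sep} and \eqref{close},
\begin{equation}\label{Isum}
I(\varphi)+c_2\sum_i\ \sum_{j\text{ neighbor of }i}\sigma_i\sigma_j\,k_2(|y_j^*-y_i^*|)\,Y_{y_i^*}\Big(\frac{y_j^*-y_i^*}{|y_j^*-y_i^*|}\Big)\prec e^{-13\ell/12}.
\end{equation}

If $\mathbf v$ is a unit vector along an edge, then $Y_x(\mathbf v)=\mathbf v_3\,(e_3\times x)\cdot\mathbf v$ is even in $\mathbf v$ and constant as $x$ moves along that edge. It vanishes on the edges of type $0$. Evaluating at $A_0$, we find the value $-\sn hR/\lambda_e^2$ on the edges of type $e=1,2$. Each link occurs twice in \eqref{Isum}. Using $n_e=R\lambda_e/r_e$ and \eqref{stress}, we obtain
\[
I(\varphi)-24c_2\,\sn hR^3\omega\,\big(\Theta(r_1)-\Theta(r_2)\big)\prec e^{-13\ell/12},
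\]
where
\[
\Theta(r)=\frac{k_2(r)}{rk_1(r)}=\frac{r^2+3r+3}{r^2(r+1)} .
\]
Now $\Theta'(r)=-r^{-2}(1+o(1))$, and $r_1-r_2\to\log3$ by \eqref{par3}. Since $R^3\omega\sim\ell^3e^{-\ell}$, we conclude that $-I(\varphi)\sim\ell e^{-\ell}$ for large $n$.
\end{proof}

\begin{proof}[Proof of (2)]
Both $\partial_3\varphi$ and $\Omega\varphi$ belong to the kernel in $X_{12}$. They are nonzero by (1), and $\langle\partial_3\varphi,\Omega\varphi\rangle=0$ by Lemma \ref{coupling}. By \eqref{dimker}, they form a basis.
\end{proof}

\begin{proof}[Proof of (3)]
By \eqref{pair}, \eqref{decay} and \eqref{west},
\[
\varphi^3-\sum_i\sigma_iQ_i^3\prec\min\big(e^{-\ell},e^{-3d(x)/2}\big)\leq e^{-\ell/6}e^{-5d(x)/4}.
\]
All centers lie above the plane $x_3=-1$, so $e^{-x_3}\lesssim e^{d(x)}$. Hence
\[
\mathcal A=\Big(\int Q^3e^{-x_3}\,dx\Big)\sum_i\sigma_ie^{-y_i\cdot e_3}+o(1).
\]
The centers on the lower polygon have sign $+1$ and height $o(1)$. All other centers have height $\gtrsim\ell$. Thus $\mathcal A>0$ for large $n$.
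\end{proof}

\section{Long-time dynamics of a chiral pair}

We now fix $\varphi$ as in Proposition \ref{state}. Constants may depend on $\varphi$, $\alpha$ and $\beta$. Let $X$ be the space of functions in $X_{12}$ that are odd in $x_3$. The flow of \eqref{DKG} preserves these symmetries.

\subsection{The reduced energy}
For $y=(z,\theta)$ with $z$ large, let $U_y=[\varphi]_{z,\theta}$. We apply Lemma \ref{linear} in $X_{12}$ with $N=2$, and then restrict to odd functions. By Proposition \ref{state}(2), the odd part of $T$ is $T_y=\operatorname{span}\{\partial_zU_y,\partial_\theta U_y\}$. So Lemma \ref{LS} applies in $X$, with $\eta\lesssim e^{-7z/4}$, and defines $\Phi_y$. By rotation invariance,
\[
W(z)=S(\Phi_y),\qquad g_{ij}(z)=b(\partial_{y_i}\Phi_y,\partial_{y_j}\Phi_y)
\]
do not depend on $\theta$. As $z\to\infty$, we have $W(z)\to E_\infty:=2S(\varphi)$ and
\begin{equation}\label{metric}
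g(z)=g_\infty+O(e^{-z}),\qquad g_\infty=2\begin{pmatrix}b(\partial_3\varphi,\partial_3\varphi)&3\beta I(\varphi)\\3\beta I(\varphi)&b(\Omega\varphi,\Omega\varphi)\end{pmatrix},
\end{equation}
by Lemma \ref{coupling}. The matrix $g_\infty$ is positive definite, and $g'$ is bounded.

\begin{lemma}\label{force}
As $z\to\infty$,
\[
W'(z)=-\frac{\mathcal A^2}{4\pi}\frac{e^{-2z}}{z}\,(1+o(1)).
\]
In particular, $W'(z)<0$ and $W(z)>E_\infty$ for large $z$.
\end{lemma}
\begin{proof}
Take $\theta=0$ and write $U=\varphi_+-\varphi_-$, where $\varphi_+=\varphi_{z,0}$. Then
\[
F:=-\Delta U+U-U^3=3\varphi_+^2\varphi_--3\varphi_+\varphi_-^2,\qquad \partial_zU=-\partial_3U-2\partial_3\varphi_- .
\]
Lemma \ref{LS} gives $W'=2\int_{x_3>0}F\,\partial_zU+O(e^{-3z})$. Moreover, $\int_{x_3>0}|F\,\partial_3\varphi_-|\lesssim e^{-3z}$. Since $U=0$ on the plane $x_3=0$, integration by parts gives
\begin{equation}\label{EL}
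W'(z)+O(e^{-3z})=-\int_{x_3=0}|\partial_3U|^2\,dx'=-4\int_{\R^2}|\partial_3\varphi(x',-z)|^2\,dx' .
\end{equation}

Let $f(\xi,s)=\int e^{-i\xi\cdot x'}\varphi^3(x',s)\,dx'$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Then $\|f(\cdot,s)\|_{L^2\cap L^\infty}\lesssim e^{-5|s|/2}$. By \eqref{ell}, the Fourier transform of $\partial_3\varphi(\cdot,-z)$ is
\[
\frac12\int_\R\operatorname{sgn}(s+z)\,e^{-\langle\xi\rangle|s+z|}f(\xi,s)\,ds .
\]
Its $L^2$ norm on $|\xi|\geq1$ is $O(e^{-\sqrt2z})$. On $|\xi|\leq1$ it equals
\[
\frac12e^{-\langle\xi\rangle z}\int_\R e^{-\langle\xi\rangle s}f(\xi,s)\,ds+O(e^{-2z}).
\]
The last integral is continuous in $\xi$ and equals $\mathcal A$ at $\xi=0$. By Plancherel's theorem and Laplace's method, the last integral in \eqref{EL} is $(1+o(1))\mathcal A^2e^{-2z}/(16\pi z)$.
\end{proof}

\subsection{Modulation}
Let $Z_1,\dots,Z_m$ be an orthogonal basis of eigenfunctions for the eigenvalues larger than $1$ of $K[\varphi]$ on $X_{12}$, normalized by $\|Z_i\|^2=1/2$. They are smooth and decay exponentially with their derivatives. We have $m\geq1$, because $K[\varphi]\varphi=3\varphi$.

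Fix a small $\delta>0$. By the implicit function theorem, a function $u\in X$ close to $\Phi_{y'}$ has a unique decomposition
\[
u=\Phi_y+\ep,\qquad\ep\perp T_y,
\]
with $y$ close to $y'$. Along a solution we define $y(t)$ by continuation from $t=0$, as long as $\|\ep\|\leq\delta$ and $z$ is large. It then depends continuously on the time and on the data. We put
\[
a_i=(\ep,[Z_i]_{z,\theta}),\qquad G=\|\nabla S(u)\|,\qquad D=b(\partial_tu,\partial_tu).
\]

\begin{lemma}\label{mod}
If $\|\ep\|\leq\delta$ and $z$ is large, then
\begin{gather}
G\sim\|\ep\|+|W'(z)|,\label{grad}\\
S(u)\geq W(z)+c\|\ep\|^2-C|a|^2 .\label{coer}
\end{gather}
For a solution of \eqref{DKG} in this region, $y$ is $C^1$ and
\begin{gather}
|\dot y|+|\dot a|\lesssim\|\partial_tu\|_{L^2},\label{rough}\\
\frac{d}{dt}\langle\partial_tu,\nabla S(u)\rangle\leq-\frac12G^2+CD,\label{virial}\\
\frac{d}{dt}(y+p)=-W'(z)\,g(z)^{-1}\binom10+O(G^2+D),\label{ode}
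\end{gather}
where $p(t)\in\R^2$ satisfies $|p|\lesssim\|\ep\|+\|\partial_tu\|_{L^2}$.
\end{lemma}
\begin{proof}
Write $\Phi_j=\partial_{y_j}\Phi_y$. Since $\nabla S(\Phi_y)\in T_y$ and $(\nabla S(\Phi_y),\Phi_j)=\partial_{y_j}W$, we have $\|\nabla S(\Phi_y)\|\sim|W'|$. Furthermore,
\[
\Pi_y^\perp\nabla S(u)=\Pi_y^\perp S''(\Phi_y)\ep+O(\|\ep\|^2).
\]
Lemma \ref{linear} therefore gives $\|\ep\|\lesssim G$, and \eqref{grad} follows. Since $(\nabla S(\Phi_y),\ep)=0$, Taylor's formula and the second inequality of Lemma \ref{linear} give \eqref{coer}.

The orthogonality conditions and the coefficients $a_i$ are $L^2$ pairings of $\ep$ with smooth decaying functions, and $u$ is $C^1$ with values in $L^2$. Differentiating them gives \eqref{rough}. By \eqref{DKG},
\[
\frac{d}{dt}\langle\partial_tu,\nabla S(u)\rangle=-G^2-b(\partial_tu,\nabla S(u))+\|\partial_tu\|_{L^2}^2-\langle(1-\Delta)^{-1}\partial_tu,3u^2\partial_tu\rangle .
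\]
The second term is $O(D^{1/2}G)$. The last two terms are $O(D)$, since $H^2\subset L^\infty$. This proves \eqref{virial}.

Finally, we test \eqref{DKG} against $\Phi_j$ and insert $\partial_tu=\sum_i\dot y_i\Phi_i+\partial_t\ep$ into the damping term. By \eqref{grad} and \eqref{rough},
\[
\frac{d}{dt}\big(\langle\partial_tu,\Phi_j\rangle+b(\ep,\Phi_j)\big)+\sum_ig_{ij}\dot y_i+(\nabla S(u),\Phi_j)=O(G^2+D).
\]
Differentiating $\nabla S(\Phi_y)=\Pi_y\nabla S(\Phi_y)$ gives
\[
\Pi_y^\perp S''(\Phi_y)\Phi_j=\Pi_y^\perp(\partial_{y_j}\Pi_y)\nabla S(\Phi_y)=O(|W'|).
\]
Hence $(\nabla S(u),\Phi_j)=\partial_{y_j}W+O(G^2)$. We multiply by $g^{-1}$ and set $p=g^{-1}\big(\langle\partial_tu,\Phi_j\rangle+b(\ep,\Phi_j)\big)_j$. The derivative of $g^{-1}$ contributes $O(|\dot z||p|)=O(G^2+D)$, and we obtain \eqref{ode}.
\end{proof}

\subsection{Construction of a global solution}
We take $r>0$ small, and then $z_0$ large depending on $r$. Let $y_0=(z_0,0)$. For $\zeta\in\R^m$ with $|\zeta|\leq r$, let $\vec u_\zeta$ be the solution with
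\[
u_\zeta(0)=\Phi_{y_0}+\sum_{i=1}^m\zeta_i\,\Pi_{y_0}^\perp[Z_i]_{z_0,0},\qquad\partial_tu_\zeta(0)=0 .
\]
These data are smooth and decay exponentially, by elliptic regularity. Since $S''(\varphi)$ is negative definite on the span of the $Z_i$,
\begin{equation}\label{initial}
E(\vec u_\zeta(0))\leq W(z_0)-c_3|\zeta|^2,\qquad|a(0)-\zeta|\leq\tfrac12|\zeta|,
\end{equation}
with $c_3\in(0,1)$ independent of $r$ and $z_0$. We also require $W(z_0)-E_\infty<c_3r^2$, and $|W'|\leq r$ on $[z_0-1,\infty)$.

\begin{lemma}\label{apriori}
If $E(\vec u_\zeta(t))\geq E_\infty$ on $[0,t_1]$, then on this interval
\[
\|\ep\|+\|\partial_tu\|_{L^2}\lesssim r,\qquad z\geq z_0-Cr,\qquad\int_0^{t_1}(G^2+D)\,dt\lesssim r^2 .
\]
The constants do not depend on $r$, $z_0$ or $t_1$.
\end{lemma}
\begin{proof}
By a continuity argument, it suffices to prove these bounds under the assumption that $\|\ep\|\leq\delta$ and $z\geq z_0-1$ on $[0,t_1]$. Let
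\[
\mathcal M=\sup_{[0,t_1]}\big(\|\ep\|+\|\partial_tu\|_{L^2}\big).
\]
By \eqref{energy} and \eqref{initial}, $\int_0^{t_1}D\leq r^2$. By \eqref{virial} and \eqref{grad}, $\int_0^{t_1}G^2\lesssim r^2+\mathcal M^2$. Since $|a|\lesssim G$ and $|\dot a|\lesssim D^{1/2}$,
\[
\sup_{[0,t_1]}|a|^2\lesssim r^2+\Big(\int_0^{t_1}G^2\Big)^{1/2}\Big(\int_0^{t_1}D\Big)^{1/2}\lesssim r^2+r\mathcal M .
\]
On the other hand, $E(\vec u)-W(z)\leq W(z_0)-E_\infty\leq r^2$. So \eqref{coer} gives $\mathcal M^2\lesssim r^2+r\mathcal M$, that is, $\mathcal M\lesssim r$. This proves the first and third bounds. The first component of the main term in \eqref{ode} is positive, so integrating \eqref{ode} gives $z\geq z_0-Cr$.
\end{proof}

\begin{lemma}\label{shoot}
There is $\zeta$ such that $\vec u_\zeta$ is global and $E(\vec u_\zeta(t))>E_\infty$ for all $t\geq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{apriori}, the solution $\vec u_\zeta$ is global if its energy stays above $E_\infty$. Suppose that for every $\zeta$ there is a first time $t_\zeta\geq0$ at which $E\leq E_\infty$. The decomposition is then valid on $[0,t_\zeta]$.

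By \eqref{grad} and Lemma \ref{force}, $u_\zeta(t_\zeta)$ is not a stationary state. Hence \eqref{energy} gives $E<E_\infty$ immediately after $t_\zeta$. It follows that $t_\zeta$ is continuous in $\zeta$, and so is the map $\Psi(\zeta)=a(t_\zeta)$.

Since $W>E_\infty$, the inequality \eqref{coer} shows that $\Psi$ never vanishes. On the sphere $|\zeta|=r$, however, \eqref{initial} gives $t_\zeta=0$ and $\Psi(\zeta)\cdot\zeta>0$. This contradicts Brouwer's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $\vec u$ be the solution given by Lemma \ref{shoot}. By Lemma \ref{apriori}, it is bounded in $\mathcal H$, and $G^2+D$ is integrable on $[0,\infty)$.

Step 1: convergence. By \eqref{ode}, $z(t)$ differs by a bounded amount from
\[
\int_0^t\mathcal F(z(s))\,ds,\qquad\text{where }\mathcal F=-W'\,(g^{-1})_{11}>0 .
\]
If this increasing function were bounded, then $z$ would be bounded and $\mathcal F(z)$ would stay away from zero, which is a contradiction. Hence $z(t)\to\infty$.

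Along some sequence of times, $G^2+D\to0$. By \eqref{grad} and \eqref{energy}, it follows that $E(\vec u(t))\to E_\infty$. Moreover, $a\in L^2(0,\infty)$ and $\dot a$ is bounded, so $a(t)\to0$. Then \eqref{coer} gives $\|\ep\|+\|\partial_tu\|_{L^2}\to0$. This proves \eqref{main1} and shows that $p(t)\to0$.

Step 2: the distance. We add to $z+p_1$ the integral over $[t,\infty)$ of the first component of the error in \eqref{ode}. The resulting function $\tilde z$ satisfies $\tilde z-z\to0$. By Lemma \ref{force},
\[
\frac{d\tilde z}{dt}=\mathcal F(z)=(c_4+o(1))\frac{e^{-2\tilde z}}{\tilde z},\qquad c_4=\frac{\mathcal A^2}{4\pi}(g_\infty^{-1})_{11}.
\]
Thus $\tilde ze^{2\tilde z}=(2c_4+o(1))t$. This gives \eqref{main2} with $z_\star=\frac12\log(4c_4)$.

Step 3: the angle. By \eqref{metric}, $(g^{-1})_{21}-\kappa(g^{-1})_{11}=O(e^{-z})$. Hence \eqref{ode} yields
\[
\frac{d}{dt}\big(\theta-\kappa z+p_2-\kappa p_1\big)=O\big(e^{-3z}+G^2+D\big).
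\]
The right-hand side is integrable by \eqref{main2}, so $\theta-\kappa z$ has a finite limit. Rotating the solution by a fixed angle, we make this limit zero and obtain \eqref{main3}.

Step 4: failure of the resolution. Let $\beta>0$. Then $\kappa\neq0$ and $|\theta(t)|\to\infty$. For any angle $\vartheta$, we can choose $t_n\to\infty$ with $\theta(t_n)\equiv\vartheta$ modulo $2\pi$. By \eqref{main1},
\[
u(t_n,\cdot+z(t_n)e_3)\rightharpoonup\varphi_{0,\vartheta}\neq0\quad\text{weakly in }H^1 .
\]
Suppose that $\vec u$ resolves with fixed profiles $\varphi_1,\dots,\varphi_K$. Then every nonzero weak limit of translates of $u(t_n)$ is a translate of some $\varphi_k$. So the functions $\varphi_{0,\vartheta}$ belong to finitely many classes modulo translation.

Since $\varphi\in X_{12}$, the barycenter of $\varphi^2$ lies on the $x_3$-axis. All the functions $\varphi_{0,\vartheta}^2$ therefore have the same barycenter, and two functions $\varphi_{0,\vartheta}$ that differ by a translation are equal. Thus the continuous map $\vartheta\mapsto\varphi_{0,\vartheta}$ takes finitely many values, so it is constant. This means $\Omega\varphi=0$, which contradicts $I(\varphi)\neq0$.
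\end{proof}

\end{document}
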